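\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ar}{ar}

\begin{document}

\title{Anti-Ramsey numbers for perfect matchings in $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the largest number of colors in an edge-coloring of the complete $k$-graph on $n=ks$ vertices with no rainbow perfect matching. For large $s$ this number was known for $k=2$ and $k=3$.
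For all $k\ge2$ and $s\ge16k^3$, we show that it equals $\binom{n-k-1}{k}+\gamma(k)$, where $\gamma(k)$ is the largest number of colors on the nonempty subsets of a $k$-set such that no triple $A,B,A\triangle B$ with $A\cap B=\emptyset$ is rainbow.
We then determine $\gamma(k)$ for all but finitely many $k$, and the answer depends on the prime factorization of $h=\floor{k/2}+1$.
Let $\rho(h)$ count the prime factors of $h$ with multiplicity, those larger than $3$ being counted twice.
We prove that $\gamma(k)\ge\binom kh+\rho(h)$, with equality for $k\le5$ and for $k\ge400$.
The lower bound improves a construction of Guo, Lu and Peng for every $k\ge6$.
For $k\ge400$ we also describe the extremal colorings.
\end{abstract}

\section{Introduction}

How many colors can be placed on the edges of a complete hypergraph before a given configuration must appear with all its edges colored differently?
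This question of Erd\H{o}s, Simonovits and S\'os \cite{ess} is the basic problem of anti-Ramsey theory.
One construction is always available. Take a largest hypergraph containing no copy of the configuration minus an edge, give its edges distinct colors, and spend one background color on everything else.
The difficulty is to decide whether the background can be split further.
Chi and Yuan \cite{chiyuan} recently found both behaviors among cancellative configurations, which are triples of edges with $A\triangle B\subseteq C$.
When all of these are forbidden and the uniformity is at least three, one background color is optimal.
When only $\{abc,abd,bcd\}$ is forbidden, they gain many colors by splitting the background along the planes of a projective space.
Here we settle the corresponding question for large perfect matchings, where the splitting turns out to be governed by a cancellative configuration in the Boolean lattice.

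A {\it $k$-graph} is a $k$-uniform hypergraph, and $K_n^{(k)}$ is the complete $k$-graph on $n$ vertices.
A collection of colored objects is {\it rainbow} if no two of them share a color.
For a $k$-graph $F$, the {\it anti-Ramsey number} $\ar(n,F)$ is the largest number of colors in an edge-coloring of $K_n^{(k)}$ without a rainbow copy of $F$.\footnote{Some of the papers cited below use the least number of colors that forces a rainbow copy, which is larger by one. We have translated their statements.}
The Tur\'an number $\ex(n,F)$ is the largest number of edges in an $n$-vertex $k$-graph without a copy of $F$.
We write $M_s^{(k)}$ for the $k$-graph formed by $s$ pairwise disjoint edges. It is a {\it perfect matching} of $K_n^{(k)}$ when $n=ks$.

For graphs, a large perfect matching allows exactly two background colors.

\begin{theorem}[Chen, Li and Tu \cite{clt}; Haas and Young \cite{hy}]
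If $s\ge7$, then $\ar(2s,M_s^{(2)})=\binom{2s-3}{2}+2$.
\end{theorem}

\"Ozkahya and Young \cite{oy} initiated the study of higher uniformities.
They conjectured that $\ar(n,M_s^{(k)})=\ex(n,M_{s-1}^{(k)})+1$ for $n>ks$.
Frankl and Kupavskii \cite{fk} proved this for $k\ge3$ and $n\ge sk+(s-1)(k-1)$, and Guo, Lu and Peng \cite{glp} proved it for $k=3$ and large $n$.

Our subject is the case $n=ks$, which behaves differently.
If $s$ is large, then $\ex(n,M_{s-1}^{(k)})=\binom{n-k-1}{k}$ by a theorem of Frankl \cite{frankl}, and \"Ozkahya and Young predicted that exactly $k$ colors can be added to this.
Guo, Lu and Peng disproved that prediction. Throughout the paper we put
\[
    h\coloneqq\floor{k/2}+1.
\]

\begin{theorem}[Guo, Lu and Peng \cite{glp}]\label{thm:glp}
If $k\ge3$, $n=ks$ and $s$ is sufficiently large, then
\[
    \ar(n,M_s^{(k)})\ge\binom{n-k-1}{k}+\binom kh+1,
\]
and equality holds for $k=3$.
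\end{theorem}

To our knowledge, the value for large $s$ has not been found for any $k\ge4$.
Our first main result reduces it, for every $k$, to a problem that does not involve $n$.

\begin{definition}
A {\it Schur triple} consists of two disjoint nonempty sets $A,B$ and the set $A\triangle B=A\cup B$.
A coloring of the nonempty subsets of $[k]=\{1,\dots,k\}$ is {\it admissible} if no Schur triple is rainbow.
Let $\gamma(k)$ be the largest number of colors in an admissible coloring.
\end{definition}

We always extend an admissible coloring $\varphi$ to all nonempty proper subsets of $[k+1]$ by the rule $\varphi([k+1]\setminus A)=\varphi(A)$.
To obtain a {\it lift} of $\varphi$, identify a set $W$ of $k+1$ vertices of $K_n^{(k)}$ with $[k+1]$, give every edge $e$ meeting $W$ the color $\varphi(e\cap W)$, and give every other edge a new color of its own.
The idea of coloring edges by their traces on $k+1$ vertices comes from the earlier constructions, in particular the one in \cite{glp}.
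We show that every extremal coloring has this form.

\begin{theorem}\label{thm:reduction}
If $k\ge2$, $s\ge16k^3$ and $n=ks$, then
\[
    \ar(n,M_s^{(k)})=\binom{n-k-1}{k}+\gamma(k).
\]
Furthermore, the extremal colorings are exactly the lifts of admissible colorings with $\gamma(k)$ colors.
\end{theorem}

The bound in Theorem~\ref{thm:glp} corresponds to giving the $h$-subsets of $[k]$ distinct colors and all other subsets one common color.
That last color can be split once more, this time along the subgroups of the cyclic group $\ZZ_h$.
Call a coloring $\chi$ of $\ZZ_h\setminus\{0\}$ {\it Gallai} if $\chi(-x)=\chi(x)$ for all $x$ and no three elements with sum zero are rainbow.
Let $\varphi_\chi$ give each $h$-subset of $[k]$ a new color of its own, and give every other nonempty $A\subseteq[k]$ the color $\chi(|A|\bmod h)$.
Finally, if $h=2^a3^bq_1\cdots q_t$, where $q_1,\dots,q_t\ge5$ are primes that need not be distinct, put
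\[
    \rho(h)\coloneqq a+b+2t.
\]
Our second main result shows that for large $k$ nothing more can be gained.

\begin{theorem}\label{thm:gamma}
For every $k\ge2$,
\[
    \gamma(k)\ge\binom kh+\rho(h),
\]
and equality holds if $k\le5$ or $k\ge400$.
Furthermore, if $k\ge400$, then up to a permutation of $[k+1]$ the admissible colorings with $\gamma(k)$ colors are exactly the colorings $\varphi_\chi$ in which $\chi$ is a Gallai coloring with $\rho(h)$ colors.
\end{theorem}

Together, the two theorems give an exact formula.

\begin{corollary}\label{cor:main}
Let $2\le k\le5$ or $k\ge400$. If $s\ge16k^3$ and $n=ks$, then
\[
    \ar(n,M_s^{(k)})=\binom{n-k-1}{k}+\binom{k}{\floor{k/2}+1}+\rho\bigl(\floor{k/2}+1\bigr).
\]
\end{corollary}

For example, the values for $k=4$ and $k=5$ are $\binom{n-5}{4}+5$ and $\binom{n-6}{5}+11$.
Since $\rho(h)\ge2$ for $h\ge4$, the bound in Theorem~\ref{thm:glp} is tight precisely when $k\le5$.
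For $6\le k<400$, Theorem~\ref{thm:reduction} applies, but we prove only the lower bound in the closed formula for $\gamma(k)$.

Section~\ref{sec:lemmas} contains the auxiliary results.
Theorems~\ref{thm:reduction} and~\ref{thm:gamma} are proved in Sections~\ref{sec:reduction} and~\ref{sec:gamma}, and Section~\ref{sec:concluding} lists two open problems.

\section{Definitions and Lemmas}\label{sec:lemmas}

We write $c(H)$ for the number of colors in an edge-colored $k$-graph $H$, and similarly $c(\varphi)$ for a coloring $\varphi$.
We identify an uncolored $k$-graph with its edge set. All parts of a partition are nonempty.

The first lemma shows that the element $k+1$ plays no special role in an extended admissible coloring.

\begin{lemma}\label{lem:partition}
For a coloring $\varphi$ of the nonempty proper subsets of $[k+1]$, the following are equivalent.
\begin{enumerate}
    \item[(i)] $\varphi$ is the extension of an admissible coloring.
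    \item[(ii)] No partition of $[k+1]$ into two or three parts is rainbow.
    \item[(iii)] No partition of $[k+1]$ into at least two parts is rainbow.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition on two parts says that complementary sets have the same color.
The partitions into three parts are the triples $A,B,[k+1]\setminus(A\cup B)$ with $A,B\subseteq[k]$ disjoint and nonempty.
Hence (i) and (ii) are equivalent. Clearly (iii) implies (ii).

Assume (ii), and suppose that $A_1,\dots,A_t$ is a rainbow partition with $t\ge2$ as small as possible. Then $t\ge4$.
By (ii),
\[
    \varphi(A_1\cup A_2)=\varphi(A_3\cup\dots\cup A_t)\in\{\varphi(A_1),\varphi(A_2)\}.
\]
Thus $A_1\cup A_2,A_3,\dots,A_t$ is a rainbow partition with fewer parts, a contradiction.
\end{proof}

Next we give two standard criteria for finding a perfect matching.
The second is a variant of a degree condition of Daykin and H\"aggkvist \cite{dh}.

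\begin{lemma}\label{lem:matching}
Let $r=kt$ with $t>k\ge2$, and let $\cB\subseteq K_r^{(k)}$. Suppose that
\begin{enumerate}
    \item[(i)] $\cB$ has fewer than $\binom{r-1}{k-1}$ edges, or
    \item[(ii)] every vertex lies in fewer than $\frac1k\binom{r-k^2}{k-1}$ edges of $\cB$.
\end{enumerate}
Then some perfect matching of $K_r^{(k)}$ has no edge in $\cB$.
\end{lemma}

\begin{proof}
A uniformly random perfect matching contains a given edge with probability $1/\binom{r-1}{k-1}$. This settles case (i).

In case (ii), take a perfect matching with as few edges in $\cB$ as possible, and suppose that it contains $\{x_1,\dots,x_k\}\in\cB$.
Choose $k-1$ of its other edges uniformly at random, and order each of them at random.
Let $f_i$ consist of $x_i$ and the $i$-th vertex of each chosen edge.
Then $f_i$ is uniformly distributed on a family of
\[
    \binom{t-1}{k-1}k^{k-1}=\frac{1}{(k-1)!}\prod_{j=1}^{k-1}(r-jk)\ge\binom{r-k^2}{k-1}
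\]
edges containing $x_i$, so $f_i\in\cB$ with probability less than $1/k$.
For some choice, therefore, none of $f_1,\dots,f_k$ lies in $\cB$.
Replacing the $k$ old edges by $f_1,\dots,f_k$ contradicts the choice of the matching.
\end{proof}

The following lemma is a reformulation of the result of Bevilacqua, King, Kritschgau, Tait, Tebon and Young \cite{bkktty} on rainbow solutions of $x+y=z$ in cyclic groups.
We include a short proof.

\begin{lemma}\label{lem:cyclic}
For every positive integer $h$, the largest number of colors in a Gallai coloring of $\ZZ_h\setminus\{0\}$ is $\rho(h)$.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=1$ being trivial.
Note that $\rho(h)=\rho(h/q)+\rho(q)$ for every prime $q$ dividing $h$.

For the lower bound, take such a prime $q$ and let $K=q\ZZ_h\cong\ZZ_{h/q}$.
Give $K\setminus\{0\}$ a Gallai coloring with $\rho(h/q)$ colors.
Outside $K$, use one new color on the elements congruent to $\pm1$ modulo $q$, and another on the remaining elements, if there are any.
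This adds $\rho(q)$ colors and preserves symmetry.
Consider three nonzero elements with sum zero, not all in $K$.
If one of them is in $K$, then the other two are opposite modulo $q$ and have the same color.
If none is in $K$, then only two colors are available to them.
Hence the coloring is Gallai.

For the upper bound, let $\chi$ be Gallai and color each pair $\{x,y\}\subseteq\ZZ_h$ by $\chi(x-y)$.
This complete graph has no rainbow triangle.
By Gallai's theorem \cite{gallai}, its vertex set has a partition into at least two parts such that the edges between different parts use a set $C$ of at most two colors.
The elements whose colors are not in $C$ generate a subgroup contained in the part of $0$.
They therefore lie in a subgroup $K$ of some prime index $q$, and at most two colors of $\chi$ are absent from $K\setminus\{0\}$.

If $q\le3$, then at most one color is absent.
Indeed, suppose that $x$ and $y$ have distinct absent colors.
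Replacing $y$ by $-y$ if necessary, we have $x+y\in K$.
Also $x+y\ne0$ because $\chi(x)\ne\chi(y)$. Thus $x,y,-(x+y)$ are rainbow, which is impossible.
In all cases $c(\chi)\le\rho(h/q)+\rho(q)=\rho(h)$.
\end{proof}

Finally, we need two theorems from extremal set theory.
A family is {\it intersecting} if no two members are disjoint, and it is an {\it antichain} if no member contains another.

\begin{theorem}[Bollob\'as \cite{bollobas}]\label{thm:bollobas}
If $\cF$ is an intersecting antichain of nonempty subsets of $[m]$, each of size at most $m/2$, then
\[
    \sum_{A\in\cF}\binom{m-1}{|A|-1}^{-1}\le1.
\]
\end{theorem}

\begin{theorem}[Kupavskii and Zakharov \cite{kz}]\label{thm:kz}
Let $m>2g$, let $\cF\subseteq\binom{[m]}{g}$ be intersecting, and let $u$ be a real number with $3\le u\le g$.
If every element of $[m]$ is avoided by at least $\binom{m-u-1}{m-g-1}$ members of $\cF$, then
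\[
    |\cF|\le\binom{m-1}{g-1}+\binom{m-u-1}{m-g-1}-\binom{m-u-1}{g-1}.
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:reduction}}\label{sec:reduction}

A lift of an admissible coloring $\varphi$ has $\binom{n-k-1}{k}+c(\varphi)$ colors.
Since $|W|>k$, the nonempty traces on $W$ of the edges of a perfect matching partition $W$ into at least two parts.
By Lemma~\ref{lem:partition}, two of these parts have the same color.
Hence a lift has no rainbow perfect matching, and the lower bound follows.

Now let $H$ be an edge-colored $K_n^{(k)}$ with no rainbow perfect matching and with $c(H)\ge\binom{n-k-1}{k}$.
Choose one edge of each color. Let $\cG$ be the set of chosen edges and $\cB$ the set of all other edges.
Put $D\coloneqq\binom{n-1}{k-1}$, and note that $D\ge n-1\ge100k$. We have
\begin{equation}\label{eq:B}
    |\cB|\le\binom nk-\binom{n-k-1}{k}\le(k+1)D.
\end{equation}
Every pair of vertices lies in $\binom{n-2}{k-2}\le D/s$ edges.
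Counting the edges that contain a given vertex and avoid $z$ other vertices, we obtain
\begin{equation}\label{eq:delete}
    \binom{n-z-1}{k-1}\ge\Bigl(1-\frac zs\Bigr)D.
\end{equation}

\begin{claim}\label{clm:W}
There is a set $W$ of $k+1$ vertices such that at most $D/2$ edges of $\cB$ are disjoint from $W$.
\end{claim}

\begin{proof}
Order the vertices as $v_1,\dots,v_n$ so that $v_i$ has maximum degree in $\cB-\{v_1,\dots,v_{i-1}\}$, and call this degree $d_i$.
Then $D\ge d_1\ge d_2\ge\cdots$ and $\sum_id_i=|\cB|$.
Write $d_{k+1}=(1-\delta)D$ with $0\le\delta\le1$, and put $\mu\coloneqq(k+1)\delta$.
By \eqref{eq:B},
\begin{equation}\label{eq:tail}
    \sum_{i\ge k+2}d_i\le(k+1)D-(k+1)d_{k+1}=\mu D.
\end{equation}
If $\mu\le1/2$, then $W=\{v_1,\dots,v_{k+1}\}$ is as required.
We suppose that $\mu>1/2$ and construct a rainbow perfect matching.

Put $\ell\coloneqq\lceil3k\mu\rceil$. Then $\ell+1\le3k\mu+2\le5k\mu$, and so
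\begin{equation}\label{eq:used}
    k(\ell+1)\le5k^2(k+1)\delta\le\frac{15}{2}k^3\delta\le\frac{\delta s}{2}.
\end{equation}
By \eqref{eq:tail}, we also have $d_{k+\ell+1}\le\mu D/\ell\le D/(3k)$.

Start with the edge $e_0=\{v_1,\dots,v_k\}$, and let $e^*$ be the edge of $\cG$ with the same color.
We greedily add at most $\ell$ edges of $\cG\setminus\{e^*\}$ to obtain a matching that also covers $v_{k+1},\dots,v_{k+\ell}$.
To see that this is possible, let $Z\supseteq e_0$ be the set covered so far and let $v\notin Z$.
By \eqref{eq:delete} and \eqref{eq:used}, at least $(1-\delta/2)D$ edges contain $v$ and avoid $Z$.
At most $d_{k+1}=(1-\delta)D$ of them lie in $\cB$.
Hence the number of them in $\cG$ is at least
\[
    \frac{\delta D}{2}>\frac{D}{4(k+1)}>1,
\]
and one of these is different from $e^*$.

Let $Z$ now be the set covered at the end.
By \eqref{eq:used}, $|Z|+k^2\le8k^3\le s/2$.
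In the $k$-graph $(\cB\cup\{e^*\})-Z$, every degree is at most
\[
    d_{k+\ell+1}+1\le\frac{D}{3k}+1<\frac{D}{2k}\le\frac1k\binom{n-|Z|-k^2}{k-1},
\]
where the last step uses \eqref{eq:delete}.
By Lemma~\ref{lem:matching}(ii), the vertices outside $Z$ have a perfect matching in $\cG\setminus\{e^*\}$.
We have found a perfect matching of $H$ consisting of $e_0$ and edges of $\cG\setminus\{e^*\}$.
It is rainbow, a contradiction.
\end{proof}

Fix a set $W$ as in Claim~\ref{clm:W}.

\begin{claim}\label{clm:cover}
No rainbow matching with at most three edges covers $W$.
\end{claim}

\begin{proof}
Suppose that such a matching exists, and let $r\ge n-3k$ be the number of uncovered vertices.
On these vertices, forbid the edges of $\cB$ and those edges of $\cG$ whose colors already occur in the matching.
By Claim~\ref{clm:W} and \eqref{eq:delete}, the number of forbidden edges is at most
\[
    \frac D2+3<\Bigl(1-\frac{3k}{s}\Bigr)D\le\binom{r-1}{k-1}.
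\]
Lemma~\ref{lem:matching}(i) now extends the matching to a rainbow perfect matching, a contradiction.
\end{proof}

Let $A$ be a nonempty proper subset of $W$, and let $e,e'$ be edges with $e\cap W=e'\cap W=A$.
Choose an edge $f$ disjoint from $e\cup e'$ with $f\cap W=W\setminus A$.
By Claim~\ref{clm:cover}, both $e$ and $e'$ have the color of $f$.
Thus all edges with trace $A$ have a common color $\varphi(A)$.

Every partition of $W$ into two or three parts is the set of traces of a matching.
By Claim~\ref{clm:cover} and Lemma~\ref{lem:partition}, $\varphi$ is the extension of an admissible coloring. Therefore
\[
    c(H)\le\binom{n-k-1}{k}+c(\varphi)\le\binom{n-k-1}{k}+\gamma(k).
\]
Equality holds exactly when $c(\varphi)=\gamma(k)$ and every edge disjoint from $W$ has a color used nowhere else.
This completes the proof. \qed

\section{Proof of Theorem~\ref{thm:gamma}}\label{sec:gamma}

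\subsection{Construction of the lower bound}

Let $\chi$ be a Gallai coloring of $\ZZ_h\setminus\{0\}$.
Since $h\le k<2h$, the only multiple of $h$ in $[k]$ is $h$ itself.
Hence $\varphi_\chi$ is well-defined and has $\binom kh+c(\chi)$ colors.

Consider a Schur triple whose sets have sizes $a$, $b$ and $a+b$.
At most one of these sizes equals $h$.
If one does, then the other two are equal or opposite modulo $h$, and the corresponding sets have the same color.
If none does, then the three colors are $\chi(a)$, $\chi(b)$ and $\chi(-a-b)$, and two of them coincide.
Thus $\varphi_\chi$ is admissible, and Lemma~\ref{lem:cyclic} gives $\gamma(k)\ge\binom kh+\rho(h)$.

\subsection{Proof of the upper bound for $k\ge400$}

Put
\[
    m\coloneqq k+1,\qquad g\coloneqq m-h=\floor{m/2},\qquad
    N\coloneqq\binom kh=\binom{m-1}{g-1},\qquad
    L\coloneqq\sum_{1\le j\le m/3}\binom mj.
\]
Thus $h=g$ if $m$ is even, and $h=g+1$ if $m$ is odd.
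The threshold $400$ comes from the inequality
\begin{equation}\label{eq:LN}
    m^3L\le N.
\end{equation}
To verify it, note that the entropy bound gives $L\le(27/4)^{m/3}<1.89^m$.
Moreover, $N$ equals $\frac12\binom{2g}{g}$ or $\frac{g}{g+1}\binom{2g}{g}$ according to the parity of $m$, so the estimate $\binom{2g}{g}\ge4^g/(2\sqrt g)$ gives $N\ge2^m/(4\sqrt m)$.
It remains to check that $\ln4+\frac72\ln m\le m\ln(2/1.89)$.
At $m=400$ the left side is below $22.4$ and the right side is above $22.6$, and from there on the right side grows faster.

Let $\varphi$ be an admissible coloring with $c(\varphi)\ge N+\rho(h)$, extended to the nonempty proper subsets of $[m]$.
By Lemma~\ref{lem:partition}, we are free to permute $[m]$.
Call a color {\it small} if it appears on a set of size at most $m/3$, and {\it large} otherwise.

We first show that the number of large colors is $N-\Delta$ for some $\Delta\ge0$.
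We then show that the large colors force almost every subset of $[k]$ of size other than $h$ to be colored according to its size modulo $h$.
The proportion of exceptions will be bounded by a multiple of $\Delta$, and this leaves room for at most $\rho(h)+\Delta/5$ small colors.

For each large color choose a set of that color of minimum size, and let $\cR$ be the family of chosen sets.
Complementary sets have the same color, so $m/3<|A|\le g$ for all $A\in\cR$.

\begin{claim}\label{clm:antichain}
$\cR$ is an intersecting antichain.
\end{claim}

\begin{proof}
Let $A,B\in\cR$ be distinct.
If $A\subset B$, then $|B\setminus A|<m/3$, so $B\setminus A$ has a small color and the partition $A,\ B\setminus A,\ [m]\setminus B$ is rainbow.
If $A\cap B=\emptyset$, then $C=[m]\setminus(A\cup B)$ is nonempty because $\varphi(A)\ne\varphi(B)$.
Since $|C|<m/3$, the partition $A,B,C$ is rainbow.
Both conclusions contradict Lemma~\ref{lem:partition}.
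\end{proof}

Put $\Delta\coloneqq N-|\cR|$. Theorem~\ref{thm:bollobas} gives $\Delta\ge0$.
There are at most $L$ small colors and $c(\varphi)\ge N$, so
\begin{equation}\label{eq:Delta}
    0\le\Delta\le L.
\end{equation}

\begin{claim}\label{clm:X}
After a permutation of $[m]$, there is a rainbow family $\cX\subseteq\binom{[k]}{h}$ with $N-|\cX|\le m^2\Delta/15$ whose colors appear only on sets of size $g$ or $h$.
\end{claim}

\begin{proof}
Let $\cR'$ consist of the members of $\cR$ of size $g$, and put $r=|\cR\setminus\cR'|$.
For $1\le j<g$ we have
\[
    \binom{m-1}{j-1}\le\binom{m-1}{g-2}=\frac{g-1}{h+1}N\le\frac{g-1}{g+1}N.
\]
Theorem~\ref{thm:bollobas} therefore gives $|\cR|-r+\frac{g+1}{g-1}r\le N$, that is, $r\le(g-1)\Delta/2$. Hence
\[
    \Delta'\coloneqq N-|\cR'|\le\frac{g+1}{2}\Delta.
\]

Let $\cX$ consist of the sets $X\in\binom{[k]}{h}$ such that $X\in\cR'$ or $[m]\setminus X\in\cR'$.
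This family is rainbow.
Its colors appear on no set of size less than $g$, and hence, by taking complements, on no set of size greater than $h$.
If $m$ is even, then $|\cX|=|\cR'|$ and we are done.

Suppose that $m=2g+1$.
Permute $[m]$ so that the element $m$ lies in as many members of $\cR'$ as possible, and let $d$ be the number of members that avoid it.
Then $|\cX|=|\cR'|-d$.
Put $d'=\min\{d,\binom{2g-3}{g}\}$.
If $d'\ge1$, then $d'=\binom{2g-u}{g}$ for some real $u\in[3,g]$, and Theorem~\ref{thm:kz} gives
\[
    \Delta'\ge\binom{2g-u}{g-1}-\binom{2g-u}{g}=\frac{u-1}{g-u+1}\,d'\ge\frac{2d'}{g}.
\]
Thus $d'\le g\Delta'/2$, which also holds if $d'=0$.
By \eqref{eq:Delta} and \eqref{eq:LN},
\[
    d'\le\frac{g(g+1)}{4}L<\frac{N}{10}\le\frac{(g-2)(g+1)}{4g(2g-1)}N=\binom{2g-3}{g}.
\]
It follows that $d=d'$, and so
\[
    N-|\cX|=\Delta'+d\le\frac{(g+1)(g+2)}{4}\Delta\le\frac{m^2}{15}\Delta.\qedhere
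\]
\end{proof}

From now on we work with subsets of $[k]$.
Call $X\in\binom{[k]}{h}$ {\it regular} if, in every Schur triple that has $X$ as a member, the other two members have the same color.
Let $\eps$ be the proportion of $h$-subsets of $[k]$ that are not regular.

\begin{claim}\label{clm:regular}
We have $\eps\le m^2\Delta/(5N)$.
\end{claim}

\begin{proof}
Suppose that $X\in\cX$ is not regular.
Since $\varphi$ is admissible, some Schur triple contains $X$ and another set $B$ of color $\varphi(X)$.
The set $B$ is a proper subset of $X$, a proper superset of $X$, or disjoint from $X$.
In the second case $|B|>h$, and in the third $|B|\le k-h=g-1$. Both are excluded by Claim~\ref{clm:X}.
Hence $B\subset X$ and $|B|=g=h-1$. In particular, $m$ is odd.

For each of the $g-1$ elements $x\in[k]\setminus X$, the set $B\cup\{x\}$ is not in $\cX$.
Otherwise $B$ and $B\cup\{x\}$ would have two distinct large colors while $\{x\}$ has a small color, giving a rainbow Schur triple.

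Different sets $X\in\cX$ give different sets $B$, because $\cX$ is rainbow.
An $h$-set contains only $h$ sets of size $g$.
By double counting, at most $\frac{h}{g-1}(N-|\cX|)\le2(N-|\cX|)$ members of $\cX$ are not regular.
Therefore $\eps N\le3(N-|\cX|)\le m^2\Delta/5$.
\end{proof}

Combining Claim~\ref{clm:regular} with \eqref{eq:LN} and \eqref{eq:Delta}, we obtain
\begin{equation}\label{eq:eps}
    m\eps\le\frac15
    \qquad\text{and}\qquad
    m\eps L\le\frac{\Delta}{5}.
\end{equation}
The next claim is where the cyclic group appears.

\begin{claim}\label{clm:cyclic}
There is a Gallai coloring $\chi$ of $\ZZ_h\setminus\{0\}$ such that, for each $j\in[k]\setminus\{h\}$, the proportion of $j$-subsets of $[k]$ whose color differs from $\chi(j\bmod h)$ is at most $m\eps$.
\end{claim}

\begin{proof}
First let $1\le j<h$.
Call two $j$-sets {\it adjacent} if they share $j-1$ elements.
Take a uniformly random ordered pair $B,B'$ of adjacent $j$-sets, and then a uniformly random $(h-j)$-set $C$ disjoint from both. Such a set exists because $k\ge h+1$.
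Each of $B\cup C$ and $B'\cup C$ is a uniformly random $h$-set.
If both are regular, then $\varphi(B)=\varphi(C)=\varphi(B')$.
Thus a random adjacent pair has two different colors with probability at most $2\eps$.

Now take two independent uniformly random $j$-sets, and join them by a uniformly random shortest path of adjacent sets.
The path has at most $k/2$ steps.
Conditional on its length, each step is a uniformly random adjacent pair, by symmetry under permutations of $[k]$.
Hence the two ends have different colors with probability at most $k\eps$.
By fixing one end suitably, we find a color $\chi(j)$ taken by all but a proportion at most $k\eps$ of the $j$-sets.
This defines $\chi$.

Next let $h<j\le k$, so that $1\le j-h<h$.
Take a uniformly random $j$-set $A$ and a uniformly random $h$-subset $X$ of $A$.
With probability at least $1-\eps-k\eps=1-m\eps$, the set $X$ is regular and $\varphi(A\setminus X)=\chi(j-h)$.
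In that event $\varphi(A)=\chi(j-h)$, as required.

It remains to show that $\chi$ is Gallai.
For $1\le j<h$, split a uniformly random $h$-set at random into parts of sizes $j$ and $h-j$.
With probability at least $1-3m\eps>0$, the $h$-set is regular and the parts have colors $\chi(j)$ and $\chi(h-j)$.
Hence $\chi(j)=\chi(h-j)$.

Finally, let $x,y,z\in[h-1]$ satisfy $x+y+z\equiv0\pmod h$.
Their sum is $h$ or $2h$.
Replacing them by $h-x,h-y,h-z$ if necessary, we may assume that it is $h$.
Take a uniformly random pair of disjoint sets $A,B$ of sizes $x,y$.
With probability at least $1-3m\eps>0$, the sets $A$, $B$ and $A\cup B$ have colors $\chi(x)$, $\chi(y)$ and $\chi(h-z)=\chi(z)$.
Since $\varphi$ is admissible, two of these colors coincide.
\end{proof}

We can now count the small colors.
Take all nonempty subsets of $[m]$ of size at most $m/3$, and replace those containing $m$ by their complements.
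The resulting $L$ sets are exactly the nonempty subsets of $[k]$ of size at most $m/3$ or at least $2m/3$.
None has size $h$, and every small color appears on one of them.
By Claim~\ref{clm:cyclic}, at most $m\eps L$ of them have a color not used by $\chi$.
Lemma~\ref{lem:cyclic} and \eqref{eq:eps} give
\[
    N+\rho(h)\le c(\varphi)\le|\cR|+c(\chi)+m\eps L\le N+\rho(h)-\frac45\Delta.
\]
Hence $\Delta=0$ and $c(\varphi)=N+\rho(h)$, which proves the upper bound.

Since $\Delta=0$, Claim~\ref{clm:regular} gives $\eps=0$.
By Claim~\ref{clm:cyclic}, every nonempty $A\subseteq[k]$ with $|A|\ne h$ has color $\chi(|A|\bmod h)$.
As there are $N+\rho(h)$ colors in total, $\chi$ must have $\rho(h)$ colors and each $h$-set must have a new color of its own.
Thus $\varphi=\varphi_\chi$.

\subsection{Proof of the upper bound for $k\le5$}

We must show that $\gamma(2)\le2$, $\gamma(3)\le4$, $\gamma(4)\le5$ and $\gamma(5)\le11$.
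The odd cases will follow from the even ones.

\begin{lemma}\label{lem:sperner}
For every $k\ge3$, we have $\gamma(k)\le\gamma(k-1)+\binom{k-1}{\floor{(k-1)/2}}$.
\end{lemma}

\begin{proof}
In an admissible coloring, at most $\gamma(k-1)$ colors appear on subsets of $[k-1]$.
Choose one set of each other color. All chosen sets contain $k$.
If $A\subset B$ were two of them, then $A,\ B\setminus A,\ B$ would be a rainbow Schur triple.
Deleting $k$ from the chosen sets therefore gives an antichain of subsets of $[k-1]$, and Sperner's theorem finishes the proof.
\end{proof}

The three nonempty subsets of $[2]$ form a Schur triple, so $\gamma(2)\le2$.
Lemma~\ref{lem:sperner} then gives $\gamma(3)\le4$.

For $k=4$, extend the coloring to $[5]$.
Every color appears on a singleton or a pair.
For each color that appears on no singleton, choose a pair of that color, and let $R$ be the graph on $[5]$ formed by these pairs.
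If $\{i,j\}\in R$, then the partition $\{i\},\{j\},[5]\setminus\{i,j\}$ shows that $\{i\}$ and $\{j\}$ have the same color.
Hence the number of colors is at most the number of edges of $R$ plus the number of its components.
This sum is $5$ if $R$ is a forest.

Two disjoint edges of $R$ and the remaining singleton would form a rainbow partition.
So if $R$ is not a forest, it consists of a triangle, say on $\{1,2,3\}$, and two isolated vertices.
Six colors would then require $\{3\},\{4\},\{5\}$ to have distinct colors.
But then the partition $\{1,2\},\{3\},\{4\},\{5\}$ is rainbow, contrary to Lemma~\ref{lem:partition}.
Thus $\gamma(4)\le5$, and Lemma~\ref{lem:sperner} gives $\gamma(5)\le11$.
This completes the proof of Theorem~\ref{thm:gamma}. \qed

\section{Concluding and further problems}\label{sec:concluding}

For $k\ge400$ and $s\ge16k^3$, an extremal coloring without a rainbow perfect matching has three layers: a rainbow clique on $n-k-1$ vertices, distinct colors on a middle level of the Boolean lattice, and a Gallai coloring of $\ZZ_h\setminus\{0\}$.
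The last layer contributes between $2$ and $\log_2h$ colors. The two extremes occur when $h$ is a prime and when $h$ is a power of two.

We have not optimized the threshold $400$.
However, the proof needs $L$ to be much smaller than $N$, and so it cannot reach all small uniformities.

\begin{problem}
Is $\gamma(k)=\binom kh+\rho(h)$ for $6\le k<400$?
\end{problem}

By Lemma~\ref{lem:sperner} and the identity $\binom{2h-2}{h}+\binom{2h-2}{h-1}=\binom{2h-1}{h}$, it suffices to treat even $k$.

Some lower bound on $s$ in terms of $k$ is necessary in Theorem~\ref{thm:reduction}.
Give distinct colors to the edges meeting a fixed set of $s-2$ vertices, and one more color to the rest.
There is no rainbow perfect matching.
For $s=2k$ and $k\to\infty$, this coloring has at least $(1-e^{-1}-o(1))\binom nk$ colors, whereas a lift has at most $(e^{-1/2}+o(1))\binom nk$, which is fewer.
We ask whether a single background color or a lift is always optimal.

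\begin{problem}
Is it true that
\[
    \ar(ks,M_s^{(k)})=\max\left\{\ex(ks,M_{s-1}^{(k)})+1,\ \binom{ks-k-1}{k}+\gamma(k)\right\}
\]
for all $k\ge2$ and $s\ge3$?
\end{problem}

\end{document}
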